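\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\St}{{\rm St}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}

\title[Homology of $\PGL_2$ with algebraic coefficients]{Homology of $\PGL_2$ with algebraic coefficients and the five-term equation}
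\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic zero and let $V_m$, $m\geqslant 1$, be the irreducible algebraic representation of $\PGL_2$ of dimension $2m+1$. We prove that in degrees at most three all homology of the discrete group $\PGL_2(k)$ with coefficients in $V_m$ comes from a Borel subgroup. This determines $H_2$ for all $m$ and $H_3$ for all $m\geqslant 3$. The answer is expressed through diagonal coinvariants of symmetric groups, and its dimensions are Catalan numbers when $k$ has transcendence degree two. On the way, we find all $V_m$-valued solutions of the five-term equation, with no regularity assumptions.
\end{abstract}

\maketitle

\section{Introduction}

The homology of $\PGL_2(k)$, where $k$ is a field of characteristic zero and the group is considered as a discrete one, links algebraic $K$-theory with scissors congruences. With trivial rational coefficients, the second homology group is given by $K_2(k)$, and the third one is given by the Bloch group, see~\cite{DS82},~\cite{Suslin}. The Bloch group is defined by means of the five-term equation of the dilogarithm. It is not known whether it grows when one passes from $\overline\Q$ to $\mathbb C$; the rigidity conjecture predicts that it does not.

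Non-trivial coefficients appear in Hilbert's third problem. By Dupont~\cite{Dupont}, the theorem of Sydler on Euclidean polyhedra amounts to the vanishing of $H_2({\rm SO}(3),\mathbb R^3)$, while $H_1({\rm SO}(3),\mathbb R^3)$ is the module of absolute differentials $\Omega^1_{\mathbb R}$ (see also~\cite{Cartier},~\cite{DS90}). This leads to the problem of computing the groups
$$
H_i\big(\PGL_2(k),V_m\big)\,,\qquad m\geqslant 1\,,
$$
where $V_m$ is the irreducible algebraic representation of dimension $2m+1$.

\medskip

Our main result (see Theorem~\ref{thm:main}) says that for $i\leqslant 3$ these groups are generated by the homology of a Borel subgroup. In other words, with non-trivial coefficients nothing plays the role of the Bloch group. We deduce that
$$
H_2\big(\PGL_2(k),V_m\big)=0\quad\text{for } m\ne 2\,,\qquad H_3\big(\PGL_2(k),V_m\big)=0\quad\text{for } m\geqslant 4\,,
$$
that $H_2\big(\PGL_2(k),V_2\big)$ is an extension of $\Omega^2_k$ by $\Sym^3\Omega^1_k$, and that $H_3\big(\PGL_2(k),V_3\big)$ is an explicit space $A_3$ built from jets (see Corollary~\ref{cor:main}). The analogous space $A_m$ embeds into $H_m\big(\PGL_2(k),V_m\big)$ for every $m$ (see Theorem~\ref{thm:lower}).

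Thus the problem is solved completely in degree two, and for all but two representations in degree three. For $V_1$ and $V_2$ in degree three we obtain generators but not relations. In higher degrees we obtain only the above lower bound.

\medskip

Here is how this relates to earlier work. For the adjoint representation $V_1$, the homology of $\SL_2$ in degrees one and two was studied by Cathelineau~\cite{Cath88},~\cite{Cath90}, who found $\Omega^1_{\mathbb C}$ and $0$ for $k=\mathbb C$. Grebet~\cite{Grebet} recovered this, and treated $k=\mathbb R$, by the method of Dupont and Sah~\cite{DS90}. We claim no novelty for $V_1$ in these degrees, nor for degree one in general. Over number fields, the cohomology of groups of rational points is accessible by automorphic methods, see~\cite{BFG},~\cite{BY}, but these do not apply to transcendental fields. To our knowledge, the groups $H_2$ and $H_3$ with $m\geqslant 2$ had not been computed even for $k=\mathbb C$.

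We use the action on the projective line, as in~\cite{DS82},~\cite{Suslin}, and~\cite{Cath88}. In degree three, this requires solving the five-term equation in arbitrary $V_m$-valued functions (see Theorem~\ref{thm:five}). What makes this possible is that any four points of the line are permuted by a Klein four-group. Hence each of the five terms lies in a subspace of about a quarter of the dimension of $V_m$, and three terms can be eliminated by linear algebra. The Catalan numbers come from Haiman's theorem~\cite{Haiman} on diagonal coinvariants. A link between this theorem and current algebras was found by Feigin and Loktev~\cite{FL}.

\medskip

The plan of the paper is the following. Section~\ref{sec:prelim} fixes notation and ends with the statements of the results. In Section~\ref{sec:lower}, we compute the homology of the Borel subgroup (see Proposition~\ref{prop:Borel}) and detect its lowest part with the help of a nilpotent extension of $k$. Section~\ref{sec:five} deals with the five-term equation. Rational solutions are treated in Subsection~\ref{subsec:rat}, and the needed linear algebra is in Subsection~\ref{subsec:Klein}. In Section~\ref{sec:main}, we reduce the main result to a statement on the second cohomology of a torus (see Proposition~\ref{prop:key}) and derive the latter from a functional equation for logarithms (see Lemma~\ref{lem:log}).

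\section{Preliminaries and statements of results}\label{sec:prelim}

Fix a field $k$ of characteristic zero and an integer $m\geqslant 1$. Put $G=\PGL_2(k)$ and $V=V_m$. Tensor operations on $k$-vector spaces are over $k$ unless indicated otherwise. ``Almost all'' means all but finitely many. A statement holds for \emph{general} points if it holds on a dense Zariski open subset.

A \emph{logarithm} is a homomorphism $\lambda\colon k^*\to k$. A rational function with $\lambda(x^2)=2\lambda(x)$ is zero, as one sees by comparing degrees. Hence a logarithm that agrees with a rational function almost everywhere is zero. The same holds for homomorphisms $\Q^*\to k$.

\subsection{Representations}\label{subsec:rep}

We realize $V$ as the space of sections $v(z)\partial_z^{\otimes m}$ of the $m$-th power of the tangent bundle of $\PP^1$, that is, as polynomials $v(z)$ of degree at most $2m$. Let $B=U\rtimes T$ be the stabilizer of $\infty$, where $U\simeq k$ consists of translations and $T\simeq k^*$ consists of dilations. An element $a\in T$ multiplies $z^j$ by $a^{m-j}$.

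For distinct $x,y\in\PP^1(k)$, put
$$
h(x,y):=\left(\frac{(z-x)(z-y)}{x-y}\right)^m\in V\,,\qquad h(x,\infty):=(z-x)^m\,.
$$
The function $h$ is $G$-equivariant, and $h(y,x)=(-1)^mh(x,y)$.

There is a non-degenerate invariant symmetric form on $V$ with $\langle z^m,z^m\rangle=1$. It identifies cohomology with coefficients in $V$ with the dual of homology. We have $\langle z^i,z^j\rangle=0$ unless $i+j=2m$. By invariance, it follows that
\begin{equation}\label{eq:pair}
\langle h(x,y),h(x,y')\rangle=1\,,\qquad \langle (z-x)^{2m},v\rangle=\kappa\, v(x)\,,
\end{equation}
where $\kappa=\langle z^{2m},1\rangle\ne 0$.

\subsection{Jets and alternants}

Consider $P=k\otimes_\Q k$ as a $k$-algebra via the left factor, and let $I$ be the kernel of the multiplication $P\to k$. Since $k$ is a filtered union of smooth $\Q$-algebras, we have $I^j/I^{j+1}\simeq\Sym^j\Omega^1_k$. Let $x\in I$ act on $\Lambda^mI$ by the formula
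$$
x\cdot(x_1\wedge\ldots\wedge x_m)=\sum_{j}x_1\wedge\ldots\wedge xx_j\wedge\ldots\wedge x_m\,.
$$

\begin{definition}
Put $A_m:=\Lambda^mI/(I\cdot\Lambda^mI)$.
\end{definition}

The algebra $\Sigma=(P^{\otimes m})^{S_m}$ acts on $\Lambda^mI$. Write $x_{(j)}\in P^{\otimes m}$ for $x$ placed in the $j$-th factor. In characteristic zero, $\Sigma$ is generated by the sums $\sum_jx_{(j)}$, $x\in I$. Therefore
\begin{equation}\label{eq:M}
A_m=\Lambda^mI/\mathfrak M\,\Lambda^mI\,,\qquad\text{where } \mathfrak M=\Ker(\Sigma\to k)\,.
\end{equation}

\begin{lemma}\label{lem:A}
\hspace{0cm}
\begin{itemize}
\item[(i)] The space $A_m$ is unchanged if $I$ is replaced by $\m=I/I^{m+1}$.
\item[(ii)] We have $A_1\simeq\Omega^1_k$ and an exact sequence $0\to\Sym^3\Omega^1_k\to A_2\to\Omega^2_k\to 0$.
\item[(iii)] If $k$ has finite transcendence degree $d$ over $\Q$, then $A_m$ is isomorphic to the sign component of the diagonal coinvariant algebra of $S_{m+1}$ in $d$ sets of variables. Its dimension is $1$ for $d=1$ and $\frac{1}{m+2}\binom{2m+2}{m+1}$ for $d=2$.
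\end{itemize}
\end{lemma}
\begin{proof}
(i) For $x\in I$, the element $x_{(1)}$ is a root of $\prod_j(t-x_{(j)})$, whence $x_{(1)}^m\in\mathfrak MP^{\otimes m}$. The ideal $I^m$ is generated by $m$-th powers. Thus $I^{m+1}\otimes I^{\otimes(m-1)}\subset\mathfrak MI^{\otimes m}$, and we apply~\eqref{eq:M}.

(ii) The first claim is clear. The relations in $A_2$ are $wx\wedge y+x\wedge wy$ with $w,x,y\in\m$. Those with $y\in\m^2$ span $\Lambda^2(\m^2)$. Modulo this subspace, $\m\wedge\m^2$ is $\Omega^1_k\otimes\Sym^2\Omega^1_k$, and the relations span the kernel of its multiplication map onto $\Sym^3\Omega^1_k$.

(iii) Let $S=k[t_1,\ldots,t_d]$ and $\n=(t_1,\ldots,t_d)$. Then $P/I^{m+1}\simeq S/\n^{m+1}$. The proof of~(i) applies to $\n$ too, so $A_m\simeq\Lambda^m\n/(\n\cdot\Lambda^m\n)$. Contraction with the augmentation is an $\n$-equivariant surjection $\Lambda^{m+1}S\to\Lambda^m\n$ with kernel $\Lambda^{m+1}\n$. This kernel lies in $\n\cdot\Lambda^{m+1}S$, because
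$$
\sum_i(-1)^ix_i\cdot(1\wedge x_0\wedge\ldots\wedge\widehat{x_i}\wedge\ldots\wedge x_m)=(m+1)\,x_0\wedge\ldots\wedge x_m\,.
$$
Hence $A_m\simeq\Lambda^{m+1}S/(\n\cdot\Lambda^{m+1}S)$, which is the sign component in question. For $d=1$, it is spanned by the Vandermonde determinant. For $d=2$, its dimension is the stated Catalan number by Haiman's theorem~\cite{Haiman}.
\end{proof}

\subsection{Cochains on the projective line}\label{subsec:cochains}

Let $C_p$ be the $k$-space of alternating chains $(x_0,\ldots,x_p)$ on the set $\PP^1(k)$. The complex $C_\bullet$ is a resolution of $k$. For $p\geqslant 2$, the $k[G]$-module $C_p$ is projective, because stabilizers of $(p+1)$-element subsets are finite. Put $\Cc^p=\Hom_G(C_p,V)$, with differential $\delta$. For $c\in\Cc^3$, the condition $\delta c=0$ is the \emph{five-term equation}.

The double transpositions of four distinct points of $\PP^1(k)$ are induced by a subgroup $K\subset G$ of order four, which we call their \emph{Klein group}. Since double transpositions are even, the value of any $c\in\Cc^3$ at these four points belongs to $V^K$.

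Let $D_q$ be spanned by symbols $(x,y;z_0,\ldots,z_q)$ with distinct entries, alternating in $x,y$ and in $z_0,\ldots,z_q$. With the boundary in the variables $z_i$, this is a projective resolution of $C_1$. The formula
\begin{equation}\label{eq:chain}
(x_0,\ldots,x_{q+2})\longmapsto\sum_{i<j}(-1)^{i+j+1}(x_i,x_j;x_0,\ldots,\widehat{x_i},\ldots,\widehat{x_j},\ldots,x_{q+2})
\end{equation}
is a component of the coproduct in the exterior algebra of $C_0$. It defines a chain map $C_{\bullet+2}\to D_\bullet$ that lifts the boundary $C_2\to C_1$.

Suppose that $m+q$ is odd and let $\ell\in\Hom(\Lambda^q_{\mathbb Z}k^*,k)$. Define an equivariant cocycle on $D_q$ by
$$
\theta_\ell(x,y;z_0,\ldots,z_q):=\ell\left(\frac{\zeta(z_1)}{\zeta(z_0)},\ldots,\frac{\zeta(z_q)}{\zeta(z_0)}\right)h(x,y)\,,
$$
where $\zeta$ is a coordinate on $\PP^1$ with zero $x$ and pole $y$.

\begin{definition}
By $\Theta_\ell\in\Cc^{q+2}$ denote the cocycle obtained by pulling $\theta_\ell$ back along~\eqref{eq:chain}.
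\end{definition}

\subsection{Main results}

\begin{theorem}\label{thm:lower}
We have $H_i(B,V_m)=0$ for $i<m$ and $H_m(B,V_m)\simeq A_m$. The map $H_m(B,V_m)\to H_m(G,V_m)$ is injective.
\end{theorem}

This is proved in Section~\ref{sec:lower}. The next theorem, proved in Section~\ref{sec:five}, shows that there is no $V_m$-valued dilogarithm.

\begin{theorem}\label{thm:five}
Let $c\in\Cc^3$ satisfy the five-term equation. If $m$ is odd, then $c\in\delta\Cc^2$. If $m$ is even, then $c-\Theta_\ell\in\delta\Cc^2$ for a unique logarithm $\ell$.
\end{theorem}

Here is our main result, whose proof occupies Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
For any field $k$ of characteristic zero and any $m\geqslant 1$, the map
$$
H_i(B,V_m)\longrightarrow H_i(G,V_m)
$$
is surjective for $i\leqslant 3$. Besides, $H_2(G,V_1)=0$.
\end{theorem}

Theorems~\ref{thm:lower} and~\ref{thm:main} together with Lemma~\ref{lem:A} give the following.

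\begin{corollary}\label{cor:main}
\hspace{0cm}
\begin{itemize}
\item[(i)] We have $H_1(G,V_1)\simeq\Omega^1_k$, and $H_1(G,V_m)=0$ for $m\geqslant 2$.
\item[(ii)] We have $H_2(G,V_m)=0$ for $m\ne 2$, and there is an exact sequence
$$
0\longrightarrow\Sym^3\Omega^1_k\longrightarrow H_2(G,V_2)\longrightarrow\Omega^2_k\longrightarrow 0\,.
$$
\item[(iii)] We have $H_3(G,V_3)\simeq A_3$, and $H_3(G,V_m)=0$ for $m\geqslant 4$.
\end{itemize}
\end{corollary}

For instance, if $k=\Q(s,t)$, then $H_m(G,V_m)$ has dimension $2$, $5$, $14$ for $m=1,2,3$, respectively. If every element of $k$ is a square, as for $k=\mathbb C$, then $G=\SL_2(k)/\{\pm 1\}$ and the same results hold for $\SL_2(k)$. The even-dimensional irreducible algebraic representations of $\SL_2$ have no homology, since $-1$ acts on them non-trivially.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{Homology of the Borel subgroup}\label{subsec:Borel}

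Let $A\subset U$ be a finitely generated subgroup. The logarithm identifies the completions of $k[A]$ and of $\Sym(k\otimes_{\mathbb Z}A)$ at the augmentation ideals. Completion is flat and $A$ acts on $V$ unipotently. So the bar complexes with coefficients in $V$ of these two algebras and of their common completion are naturally quasi-isomorphic to each other and to the Koszul complex.

Passing to the colimit over $A$, we obtain a $T$-equivariant chain of quasi-isomorphisms, identical on $V$ in degree zero, between the bar complex of $U$ and
\begin{equation}\label{eq:Koszul}
\Lambda^\bullet P\otimes V\,.
\end{equation}
Here $P$ is an abelian Lie algebra, which acts on $V$ through $P/I=k$ by multiples of $\partial_z$. An element $a\in T$ acts on $P$ as multiplication by $1\otimes a$.

\begin{proposition}\label{prop:Borel}
We have $H_i(B,V)=0$ for $i<m$. The cycles $x_1\wedge\ldots\wedge x_m\otimes z^{2m}$ with $x_j\in I$ define an isomorphism $A_m\simeq H_m(B,V)$.
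\end{proposition}
\begin{proof}
The subcomplex $\Lambda^\bullet I\otimes V$ of~\eqref{eq:Koszul} gives exact sequences of $T$-modules
$$
0\to\Lambda^jI\otimes\Coker(\partial_z)\to H_j(U,V)\to\Lambda^{j-1}I\otimes(P/I)\otimes\Ker(\partial_z)\to 0\,.
$$
The element $2\in T$ acts on the outer terms by $2^{j-m}$ and $2^{j+m}$. A $T$-module on which it acts by a scalar other than $1$ has no homology. Hence
$$
H_i(B,V)\simeq H_{i-m}(T,\Lambda^mI)\,,
$$
where now $a\in T$ acts by $(a^{-1}\otimes a)^{\otimes m}\in\Sigma$. By polarization, these elements span $\Sigma$ over $k$, so their differences with $1$ span $\mathfrak M$. It remains to use~\eqref{eq:M}.
\end{proof}

For the adjoint representation we need more. Put
$$
W=k\otimes_{\mathbb Z}k^*\,,\qquad N=\Ker(d\log\colon W\to\Omega^1_k)\,.
$$
As is well known (cf.~\cite{Cath88}), $N$ is spanned by the elements
$$
[x]:=x\otimes x+(1-x)\otimes(1-x)\,,\qquad x\in k\smallsetminus\{0,1\}\,.
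$$
Indeed, a functional on $W$ is a logarithm $\lambda$, and if it kills all $[x]$, then $x\mapsto x\lambda(x)$ is a derivation.

\begin{lemma}\label{lem:adjoint}
For $m=1$, the map $\Lambda^2W=H_2(T,V)\to H_2(B,V)$ is surjective with kernel $\Lambda^2N$.
\end{lemma}
\begin{proof}
The direct summand of~\eqref{eq:Koszul} fixed by $2\in T$ is the complex $P\to k$, where $a\in T$ acts on $P$ by $a^{-1}\otimes a$. This gives an exact sequence
$$
H_2(T,P)\to H_2(T,k)\to H_2(B,V)\to H_1(T,P)\to H_1(T,k)\,.
$$
The field $k$ is a filtered union of smooth $\Q$-algebras $S$, each generated by a finitely generated subgroup $\Delta\subset k^*$. The map $k[\Delta]\to k\otimes_\Q S$, $a\mapsto a^{-1}\otimes a$, is a surjection of smooth $k$-algebras. At the augmentation point, its kernel is therefore generated by a part of a regular system of parameters. The Koszul resolution shows that $H_j(\Delta,k\otimes_\Q S)$ maps isomorphically onto
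$$
\Lambda^j\Ker\big(k\otimes_{\mathbb Z}\Delta\to k\otimes_S\Omega^1_S\big)\subset H_j(\Delta,k)\,.
$$
In the colimit, $H_j(T,P)$ maps isomorphically onto $\Lambda^jN\subset\Lambda^jW$, and the lemma follows.
\end{proof}

\subsection{Construction of cocycles}

We use the following theorem of Hochschild~\cite[\S\,5]{Hochschild}. Let $\mathbb H$ be a linear algebraic group over $k$, and let $\mathfrak u$ be the Lie algebra of its unipotent radical $\mathbb U$. Then restriction to $\mathbb U$ followed by differentiation of cochains identifies the cohomology of $\mathbb H$ with coefficients in an algebraic representation $V$, computed with regular cochains, with $H^\bullet(\mathfrak u,V)^{\mathbb H/\mathbb U}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Proposition~\ref{prop:Borel}, only injectivity is left. Both groups commute with filtered unions of fields, so we may assume that $k$ is finitely generated. Then $J=P/I^{m+1}=k\oplus\m$ is finite-dimensional over $k$.

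Consider $\mathbb H=\PGL_2(J)$ as an algebraic group over $k$. Its reductive quotient is $\PGL_2$, through which it acts on $V$, and $\mathfrak u=\mathfrak{sl}_2\otimes\m$. The ring homomorphism $a\mapsto 1\otimes a$ gives a homomorphism $G\to\mathbb H(k)$ compatible with the actions on $V$.

Let $e$ and $t$ span the Lie algebras of $U$ and $T$, so that they have weights $1$ and $0$. All weights in $\Lambda^m\mathfrak u$ are at most $m$. In degrees $m+1$, $m$, $m-1$, the weight $m$ part of the Chevalley--Eilenberg complex of $\mathfrak u$ is
$$
(t\otimes\m)\otimes\Lambda^m(e\otimes\m)\longrightarrow\Lambda^m(e\otimes\m)\longrightarrow 0\,.
$$
By Lemma~\ref{lem:A}(i), its homology in degree $m$ is $A_m$. This homology consists of highest weight vectors. Hence
$$
H^m(\mathfrak u,V)^{\PGL_2}=\Hom_{\PGL_2}\big(H_m(\mathfrak u),V\big)\simeq\Hom_k(A_m,k)\,.
$$
Thus a functional $\varphi$ on $A_m$ gives a regular cocycle on $\mathbb H$. Its derivative along $e\otimes\m$ sends $x_1\wedge\ldots\wedge x_m$ to the constant polynomial $\varphi(x_1\wedge\ldots\wedge x_m)\in V$.

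Pull this cocycle back to $G$ and restrict it to $U$. The result is induced by a polynomial cocycle on the vector group $J$. A polynomial cochain defines compatible cochains on all three bar complexes from Subsection~\ref{subsec:Borel}, and on~\eqref{eq:Koszul} it becomes its derivative. So the value of our class on the cycle $x_1\wedge\ldots\wedge x_m\otimes z^{2m}$ is $\kappa\,\varphi(x_1\wedge\ldots\wedge x_m)$. Therefore classes in $H^m(G,V)$ separate the elements of $H_m(B,V)$.
\end{proof}

\section{The five-term equation}\label{sec:five}

\subsection{Rational cocycles}\label{subsec:rat}

Let $X_p$ be the variety of $(p+1)$-tuples of distinct points of $\PP^1$. A cochain in $\Cc^p$ is \emph{regular} if it comes from $\mathcal O(X_p)\otimes V$. All cochains in $\Cc^2$ are regular, because $X_2\simeq\PGL_2$.

\begin{lemma}\label{lem:rat}
\hspace{0cm}
\begin{itemize}
\item[(i)] Any regular cocycle $c\in\Cc^p$, $p\geqslant 1$, is a coboundary.
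\item[(ii)] Let $c\in\Cc^3$ be a cocycle such that $c(x,0,1,\infty)$ agrees with a rational function for almost all $x$. Then $c$ is a coboundary.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $o\in\PP^1(k)$, the tuples that avoid $o$ form an affine open subset of $X_q$. These subsets cover $X_q$ and are compatible with the face maps. The structure sheaf of $X_q$ has no higher cohomology, since $X_0=\PP^1$ and $X_q$ is affine for $q\geqslant 1$. Hence $\mathcal O(X_\bullet)\otimes V$ is quasi-isomorphic to the total complex of the alternating \v Cech double complex.

For $0\leqslant a<p$, the functions $c(o_0,\ldots,o_a,x_0,\ldots,x_{p-1-a})$ form a cochain of \v Cech degree $a$. By the cocycle identity, a signed sum of these cochains makes $c$ cohomologous to $\pm c(o_0,\ldots,o_p)$, a \v Cech cocycle of constant functions on $X_0$. The latter is the coboundary of a cochain of constants, because the nerve of the cover is a simplex.

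So $c=\delta c'$ with $c'\in\mathcal O(X_{p-1})\otimes V$. Now apply to $c'$ alternation and the Reynolds operator of $\PGL_2$, both of which commute with $\delta$.

(ii) Given a point of $X_3$, choose $o\in\PP^1(k)$ such that the four quadruples obtained by replacing one of its entries with $o$ consist of distinct points and have non-exceptional cross-ratios. The five-term equation expresses $c$ through its values at these quadruples, and so as a regular function near the given point. Thus $c$ is regular and (i) applies.
\end{proof}

\subsection{Invariants of Klein groups}\label{subsec:Klein}

In this subsection, $m$ is even. An involution in $G$ has trace $1$ on $V$, so $\dim V^K=m/2+1$ for a Klein group $K$. Given five distinct points $x_0,\ldots,x_4$, let $K_i$ be the Klein group of the points other than $x_i$, and put $h_{ij}=h(x_i,x_j)$.

Let $L$ be the space of symmetric $5\times 5$ matrices $(a_{ij})$ with zero diagonal and zero row sums. Let $L_i\subset L$ consist of the matrices whose $i$-th row is zero. Then $\dim L=5$ and $\dim L_i=2$. Define
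$$
\pi\colon L\longrightarrow V\,,\qquad (a_{ij})\longmapsto\sum_{i<j}a_{ij}h_{ij}\,.
$$
A matrix in $L_i$ has equal entries at complementary pairs of the four indices other than $i$. Hence $\pi(L_i)\subset V^{K_i}$.

\begin{lemma}\label{lem:pi}
For five general points, $\pi$ is injective.
\end{lemma}
\begin{proof}
Take $(x_0,\ldots,x_4)=(1,0,\varepsilon,\infty,1/\varepsilon)$. The following vectors belong to $\pi(L)$ and have the indicated limits at $\varepsilon=0$:
\begin{align*}
\varepsilon^m(h_{12}+h_{03}-h_{01}-h_{23})&\longrightarrow z^{2m}\,,\\
\varepsilon^{-1}(h_{02}+h_{13}-h_{01}-h_{23})&\longrightarrow mz^{m-1}\big(1+(z-1)^{m+1}\big)\,,\\
\varepsilon^{-2}(h_{24}+h_{13}-h_{14}-h_{23})&\longrightarrow m(m+1)z^m\,.
\end{align*}
The second limit is divisible by $z^m$ and has a non-zero coefficient at $z^{m+1}$, where $m+1<2m$. The involution $z\mapsto 1/z$ preserves our set of points and sends $z^j$ to $z^{2m-j}$. Applying it to the first two vectors, we get five vectors in all, with linearly independent limits.
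\end{proof}

\begin{proposition}\label{prop:four}
For five general points and any four indices $i$, the summation map $\bigoplus_i V^{K_i}\to V$ is surjective, and its kernel is contained in $\bigoplus_i\pi(L_i)$.
\end{proposition}
\begin{proof}
For distinct $a,b,c,d\in k$, put $p=(z-a)(z-b)$ and $q=(z-c)(z-d)$. The Klein group of these points acts on the vector fields $p/(a-b)$ and $q/(c-d)$ by interchanging them and by a simultaneous change of sign. So it fixes the vectors
$$
F_s(a,b;c,d)=p^{m-s}q^s+\Big(\frac{a-b}{c-d}\Big)^{m-2s}p^sq^{m-s}\,,\qquad 0\leqslant s\leqslant m/2\,.
$$
These are regular at $b=a$, where they become non-zero multiples of $(z-a)^{2m-2s}q^s$.

Let $V(a)\subset V$ consist of the sections that vanish at $a$ to order at least $m$. Note that $V(a)+V(d)=V$ for $a\ne d$.

Denote the five points by $a,b,c,d,e$, and consider the sum of the four spaces that correspond to the quadruples containing $c$. It contains the vectors
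$$
F_s(d,e;a,c)\,,\quad F_s(d,e;b,c)\,,\quad F_s(a,b;c,d)\,,\quad \frac{F_s(a,b;c,e)-F_s(a,b;c,d)}{e-d}\,.
$$
By semicontinuity of rank, it suffices to show that their values at $e=d$ span $V$ for general $a,b,c,d$.

At $e=d$, the first two vectors vanish at $d$ to order exactly $2m-2s$. For $s\geqslant 1$, their ratio $\big((z-a)/(z-b)\big)^s$ has a non-zero derivative at $d$, so a combination of them vanishes to order exactly $2m-2s+1$. Hence these vectors span $V(d)$.

The other two vectors become $F_s(a,b;c,d)$ and its derivative in $d$. Specialize them further to $b=a$. They then vanish at $a$ to order $2m-2s$ (the derivative is zero for $s=0$), and the ratio of the second to the first is $-s/(z-d)$. As before, they span $V(a)$. This proves surjectivity.

The kernel therefore has dimension $4(m/2+1)-(2m+1)=3$. By Lemma~\ref{lem:pi}, the subspace $\bigoplus_i\pi(L_i)$ has dimension $8$, and it maps into the $5$-dimensional space $\pi(L)$. So it contains the whole kernel.
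\end{proof}

\subsection{Proof of Theorem~\ref{thm:five}}

For $c\in\Cc^3$, put $f(x)=c(x,0,1,\infty)$.

Suppose that $m$ is odd. The Klein group of a quadruple containing $x$ and $y$ has an element that changes the sign of $h(x,y)$. So $h(x,y)$ is orthogonal to the invariants of this group. Consequently, for any $c\in\Cc^3$, we have
\begin{equation}\label{eq:two}
\big\langle h(x,y),\delta c(x,y,0,1,\infty)\big\rangle=\big\langle h(x,y),f(y)-f(x)\big\rangle\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:five} for odd $m$]
Fix distinct $y_0,\ldots,y_m\in k\smallsetminus\{0,1\}$. By~\eqref{eq:two}, for almost all $x$, the vector $f(x)$ satisfies
$$
\langle h(x,y_j),f(x)\rangle=\langle h(x,y_j),f(y_j)\rangle\,,\qquad 0\leqslant j\leqslant m\,.
$$
It is also fixed by the Klein group of $x,0,1,\infty$. Together these conditions form a linear system whose coefficients are rational in $x$.

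The system has only one solution. Indeed, the vectors $h(x,y_j)$ span the sections that vanish at $x$ to order at least $m$, so a vector orthogonal to them vanishes at $x$ to order at least $m+1$. If it is fixed by the Klein group, it vanishes to this order at four points, and hence is zero.

Thus $f$ agrees with a rational function almost everywhere, and Lemma~\ref{lem:rat}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five} for even $m$]
For a quadruple of points, let $Z\subset V$ be the space of sums $\sum a_{ij}h_{ij}$ over its pairs, where $(a_{ij})$ has zero row sums. By Lemma~\ref{lem:pi}, for almost all cross-ratios, a vector in $Z$ determines its coefficients $a_{ij}$ by formulas rational in the points.

The five-term equation at $(x,y,0,1,\infty)$ represents $f(y)$ as a sum of $f(x)$ and three other vectors, each fixed by its Klein group. By Proposition~\ref{prop:four}, for general $(x,y)$, the class of $f(x)$ modulo $Z$ is the image of $f(y)$ under a linear map that depends rationally on $x,y$.

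Fixing a suitable $y$, we find an equivariant rational $V$-valued function $\phi$ on $X_3$ such that $c-\phi\in Z$ for almost all cross-ratios. As $Z$ does not depend on the order of the points, we may assume that $\phi$ is alternating.

By equivariance, the coefficient of $h_{01}$ in $(c-\phi)(x_0,\ldots,x_3)$ is $\lambda\big(\zeta(x_3)/\zeta(x_2)\big)$. Here $\zeta$ is a coordinate with zero $x_0$ and pole $x_1$, and $\lambda$ is a function defined almost everywhere on $k^*$. By alternation, $c-\phi$ is given by the formula for $\Theta_\ell$ with $\lambda$ in place of $\ell$.

The function $\delta(c-\phi)=-\delta\phi$ is rational and takes values in $\pi(L)$. Use Lemma~\ref{lem:pi} to extract the coefficient of $h_{01}$. We see that for general $x,y$,
$$
\lambda(x)+\lambda(y)-\lambda(xy)=\rho(x,y)\,,
$$
where $\rho$ is a rational function. It satisfies
$$
\rho(x,y)+\rho(xy,w)=\rho(y,w)+\rho(x,yw)\,.
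$$
Let $\sigma(x)\in k(x)$ be the constant term of the Laurent expansion of $\rho(x,w)$ at $w=0$. Taking constant terms in the last identity gives $\rho(x,y)=\sigma(x)+\sigma(y)-\sigma(xy)$.

Put $\lambda'=\lambda-\sigma$. The elements $x$ such that $\lambda'(xy)-\lambda'(y)$ is constant for almost all $y$ form a cofinite subgroup of $k^*$, that is, all of $k^*$. This constant is a logarithm $\ell(x)$, which agrees with $\lambda'$ almost everywhere. Hence the cocycle $c-\Theta_\ell$ is given by a rational function for almost all cross-ratios, and it is a coboundary by Lemma~\ref{lem:rat}(ii).

It remains to prove uniqueness. The coefficients of $\Theta_\ell$ have zero row sums. By equivariance and alternation, it is enough to check this for the row of $x_0=\infty$, where the sum is
$$
\ell\Big(\frac{x_2-x_1}{x_3-x_1}\Big)-\ell\Big(\frac{x_1-x_2}{x_3-x_2}\Big)+\ell\Big(\frac{x_1-x_3}{x_2-x_3}\Big)=0\,.
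$$
If $\Theta_\ell\in\delta\Cc^2$, then $\Theta_\ell$ is regular. So its coefficient $\ell$ agrees with a rational function almost everywhere, whence $\ell=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Reduction lemma}

Put $\St=\Ker(C_0\to k)$ and $R=\Ker(C_1\to C_0)$. All $\Ext$-groups below are over $k[G]$. By Shapiro's lemma, there is an exact sequence
\begin{equation}\label{eq:les}
\Ext^{i-1}(\St,V)\longrightarrow H^i(G,V)\longrightarrow H^i(B,V)\longrightarrow\Ext^i(\St,V)\,.
\end{equation}
By the same lemma, $\Ext^q(C_1,V)$ is the $(-1)$-eigenspace of the involution $w\colon z\mapsto 1/z$ in
$$
H^q(T,V)=\Hom(\Lambda^q_{\mathbb Z}k^*,k)\cdot z^m\,.
$$
This involution acts by $(-1)^{m+q}$. So $\Ext^q(C_1,V)$ vanishes when $m+q$ is even. When $m+q$ is odd, it is identified with $\Hom(\Lambda^q_{\mathbb Z}k^*,k)$ by means of the cocycles $\theta_\ell$, which for $(x,y)=(0,\infty)$ are the standard homogeneous cocycles of $T$.

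\begin{lemma}\label{lem:red}
We have $\Hom_G(\St,V)=\Ext^1(\St,V)=0$. If $m$ is even, then $\Ext^2(\St,V)=0$. If $m$ is odd, then $\Ext^2(\St,V)$ maps isomorphically onto the subspace of $\Ext^2(C_1,V)$ formed by all $\ell$ with $\Theta_\ell\in\delta\Cc^3$.
\end{lemma}
\begin{proof}
The complex $C_{\bullet+2}$ is a projective resolution of $R$. By~\eqref{eq:chain}, the map
$$
\tau_q\colon\Ext^q(C_1,V)\longrightarrow\Ext^q(R,V)
$$
sends $\ell$ to the class of $\Theta_\ell$. In particular, $\tau_0$ is the map $\delta$ from $\Cc^1$ to the cocycles in $\Cc^2$. All cochains in $\Cc^1$ and $\Cc^2$ are regular, and $\Cc^0=V^B=0$. So $\tau_0$ is bijective by Lemma~\ref{lem:rat}(i). The map $\tau_1$ is bijective by Theorem~\ref{thm:five}. Now use the long exact sequence associated with $0\to R\to C_1\to\St\to 0$.
\end{proof}

\subsection{A functional equation for logarithms}

\begin{lemma}\label{lem:log}
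Let $\Lambda_x$ and $\Lambda'_x$ be polynomials in $x$ whose coefficients are logarithms. Suppose that
$$
\Lambda_x(x)+\Lambda'_x(1-x)=Q(x)
$$
for almost all $x\in k$, where $Q\in k[x]$. Then $(x-1)\Lambda_x+x\Lambda'_x=0$ for all $x\in k$.
\end{lemma}
\begin{proof}
Choose $n\geqslant\deg Q$ such that
$$
\Lambda_x=\sum_{i=0}^nx^i\lambda_i\,,\qquad\Lambda'_x=\sum_{i=0}^n(1-x)^i\lambda'_i\,.
$$
Put $g_i(x)=x^i\lambda_i(x)$ and $g'_i(x)=x^i\lambda'_i(x)$, extended by zero at $x=0$.

First we show that these functions are almost everywhere matrix coefficients of unipotent representations of the additive group. The substitution $x=(z-a)/(b-a)$ shows that, for $a\ne b$, the function
$$
\sum_i(b-a)^{-i}g_i(z-a)+\sum_i(a-b)^{-i}g'_i(z-b)
$$
agrees with a polynomial in $z$ of degree at most $n$ whenever $x$ is not exceptional.

Fix distinct $b_0,\ldots,b_n\in k$. Let $F$ be the finite-dimensional space of functions spanned by $g'_i(z-b_j)$ and $z^i$, where $0\leqslant i,j\leqslant n$. Inverting a Vandermonde matrix, we find functions $f_{i,a}\in F$, for $a\ne b_0,\ldots,b_n$, such that
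$$
g_i(z-a)=f_{i,a}(z)
$$
whenever none of the elements $(z-a)/(b_j-a)$ is exceptional.

Consider functions on $k$ modulo finitely supported ones. In this quotient, let $E$ be spanned by all translates of the $g_i$ and by the polynomials of degree at most $n$. We have just seen that $E$ is finite-dimensional. It is stable under translations, and also under dilations, because $g_i(cz)=c^ig_i(z)+c^i\lambda_i(c)z^i$ for $z\ne 0$.

Dilation by $2$ permutes the finitely many characters of $U$ that occur in $E\otimes\bar k$. So each of them is trivial on $(2^r-1)U=U$ for some $r\geqslant 1$. Hence $U$ acts on $E$ unipotently.

Choose $z_0\ne b_0,\ldots,b_n$ outside the supports of the finitely supported elements of $F$. Evaluation at $z_0$ descends to the image of $F$ in the quotient; extend it to a functional on the whole quotient. For almost all $a$, this functional takes the value $g_i(z_0-a)$ on the class of $g_i(z-a)$. Thus $g_i$ agrees almost everywhere with a matrix coefficient $\tilde g_i$ of $E$. By unipotence, $\tilde g_i(x+ty)$ is a polynomial in $t\in\Q$ for all $x,y\in k$.

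It follows that each $\lambda=\lambda_i$ has the following property:
\begin{itemize}
\item[$(*)$] for all $x\in k^*$ and $y\in k$, there is $r\in k(t)$, regular at $0$, such that $r(t)=\lambda(x+ty)$ for $t=0$ and for almost all $t\in\Q$.
\end{itemize}
Indeed, we take $r(t)=\tilde g_i(x+ty)/(x+ty)^i$ if $g_i(x)=\tilde g_i(x)$, and otherwise we first multiply $x$ and $y$ by a suitable common factor. By the symmetry $x\leftrightarrow 1-x$, the logarithms $\lambda'_i$ satisfy $(*)$ as well, and so do all linear combinations.

A logarithm $\lambda$ with property $(*)$ vanishes on $\Q^*$, being given there by a rational function almost everywhere. Let $D_\lambda(y)=r'(0)$, where $r$ corresponds to the pair $(1,y)$. For an arbitrary pair $(x,y)$, we then have $r'(0)=D_\lambda(y/x)$. Also $D_\lambda(qy)=qD_\lambda(y)$ for $q\in\Q$.

If $D_\lambda=0$, then $\lambda=0$. To see this, take the function $r$ for the pair $(1,y)$ and apply $(*)$ to the pairs $(1+t_0y,y)$. This gives $r(t_0)=\lambda(1+t_0y)$ and $r'(t_0)=0$ for all $t_0\in\Q$ with $1+t_0y\ne 0$. So $r=0$, and $\lambda(1+y)=0$ for $y\ne -1$.

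Now $Q$ vanishes at almost all rational numbers, so $Q=0$. Fix $x\in\Q\smallsetminus\{0,1\}$, substitute $x+ty$ in the equation, and differentiate at $t=0$. Since $\lambda_i(x)=\lambda'_i(1-x)=0$, we get $D_\mu(y)=0$ for all $y$, where
$$
\mu=\frac{\Lambda_x}{x}+\frac{\Lambda'_x}{x-1}\,.
$$
Hence $\mu=0$. The required polynomial identity thus holds for infinitely many $x$, and so for all $x$.
\end{proof}

\subsection{The second cohomology of the torus}

\begin{proposition}\label{prop:key}
Let $m$ be odd, and let $\ell\in\Hom(\Lambda^2_{\mathbb Z}k^*,k)=\Hom_k(\Lambda^2W,k)$ satisfy $\Theta_\ell=\delta c$ for some $c\in\Cc^3$. If $m\geqslant 3$, then $\ell=0$. If $m=1$, then $\ell$ vanishes on $\Lambda^2N$.
\end{proposition}
\begin{proof}
We compute $\langle h(x,y),\Theta_\ell(x,y,0,1,\infty)\rangle$ as the value of $\ell$ on an element of $\Lambda^2W$. Denote by $X,X',Y,Y',D$ the classes in $W$ of $x,\,1-x,\,y,\,1-y,\,x-y$, respectively. There are ten terms, one for each pair of points.

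The pair $(x,y)$ contributes $(X-Y)\wedge(X'-Y')$. By~\eqref{eq:pair}, the pairs $(x,0)$, $(x,1)$, $(x,\infty)$ contribute
\begin{multline*}
-(D-Y)\wedge X'+(D-Y')\wedge X-(D\wedge X+X\wedge X'+X'\wedge D)=\\
=X\wedge Y'-X'\wedge Y-X\wedge X'\,.
\end{multline*}
Since $m$ is odd, the pairs $(y,0)$, $(y,1)$, $(y,\infty)$ contribute the same expression with $x$ and $y$ interchanged. These seven terms add up to $X\wedge Y'-X'\wedge Y$.

Put $p_{ab}(x,y)=\langle(z-x)^m(z-y)^m,h(a,b)\rangle$. Adding the last three terms and multiplying by $(x-y)^m$, we obtain
\begin{multline*}
\Xi(x,y)=(x-y)^m(X\wedge Y'-X'\wedge Y)+p_{01}\,(X-X')\wedge(Y-Y')\\
-p_{0\infty}\,X\wedge Y+p_{1\infty}\,X'\wedge Y'\,.
\end{multline*}
By~\eqref{eq:two}, for all distinct $x,y\in k\smallsetminus\{0,1\}$, we have
\begin{equation}\label{eq:Xi}
\ell\big(\Xi(x,y)\big)=\big\langle(z-x)^m(z-y)^m,f(y)-f(x)\big\rangle\,.
\end{equation}

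Let $m=1$. Then $p_{01}=2xy-x-y$, $p_{0\infty}=-x-y$, and $p_{1\infty}=2-x-y$, whence $\Xi(x,y)=2\,[x]\wedge[y]$. A Klein group has no invariants in $V_1$, so $f=0$. As the elements $[x]$ span $N$, this proves the claim.

Let $m\geqslant 3$. Define polynomials $C_{ij}(x,y)$ by collecting the terms in the above formula:
$$
\Xi=C_{11}\,X\wedge Y+C_{12}\,X\wedge Y'+C_{21}\,X'\wedge Y+C_{22}\,X'\wedge Y'\,.
$$
Let $\nu$ be a finitely supported $k$-valued function on $k\smallsetminus\{0,1\}$ such that $\sum_y\nu(y)y^j=0$ for $0\leqslant j\leqslant m$. Multiply~\eqref{eq:Xi} by $\nu(y)$ and sum over $y$. The terms with $f(x)$ cancel, and the right hand side becomes a polynomial in $x$. So Lemma~\ref{lem:log} applies.

It shows that, for any $x\in k$ and $u\in k^*$, the function
$$
y\longmapsto\big((x-1)C_{11}+xC_{21}\big)\,\ell(u,y)+\big((x-1)C_{12}+xC_{22}\big)\,\ell(u,1-y)
$$
is annihilated by every such $\nu$. Hence this function is a polynomial in $y$. A second application of Lemma~\ref{lem:log} gives $\overline C(x,y)\,\ell(u,u')=0$ for all $x,y\in k$ and $u,u'\in k^*$, where
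$$
\overline C=(x-1)(y-1)C_{11}+(x-1)yC_{12}+x(y-1)C_{21}+xyC_{22}\,.
$$
By~\eqref{eq:pair}, we have
$$
\overline C(x,x)=\kappa\big(x^m(1-x)^m-x^m(x-1)^2+x^2(x-1)^m\big)\,.
$$
This polynomial is non-zero, because $2m>m+2$. Therefore $\ell=0$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By duality, the surjectivity in question means that the restriction $H^i(G,V)\to H^i(B,V)$ is injective for $i\leqslant 3$.

Let $m\geqslant 2$. By Lemma~\ref{lem:red} and Proposition~\ref{prop:key}, we have $\Ext^i(\St,V)=0$ for $i\leqslant 2$. So the claim follows from~\eqref{eq:les}.

Let $m=1$. The same argument works for $i\leqslant 2$. Consider the composition
$$
H^2(B,V)\longrightarrow\Ext^2(\St,V)\longrightarrow\Ext^2(C_1,V)=H^2(T,V)\,.
$$
It is induced by the boundary $C_1\to C_0$. Up to sign, it is therefore the restriction to $T$ followed by $1-w=2$. By Lemma~\ref{lem:adjoint}, the composition is injective and its image is the annihilator of $\Lambda^2N$.

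By Lemma~\ref{lem:red} and Proposition~\ref{prop:key}, the second arrow is injective and its image is contained in this annihilator. Hence the first arrow is an isomorphism. By~\eqref{eq:les}, its surjectivity shows that $H^3(G,V)\to H^3(B,V)$ is injective. Its injectivity, together with $\Ext^1(\St,V)=0$, shows that $H^2(G,V)=0$.
\end{proof}

\end{document}
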